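\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[table]{xcolor}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\PS}{\mathrm{PSPACE}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\tk}{\cellcolor{black!20}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\lf}{\leftarrow}
\newcommand{\rg}{\rightarrow}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{0.92\linewidth}{%
\textbf{#1}\par\smallskip\textbf{Input:} #2\par\smallskip
\textbf{Question:} #3}}\end{center}}

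\title{The Two-Dimensional Q2R Automaton is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Q2R is the reversible, energy-conserving Ising dynamics introduced by
Vichniac in 1984. The two sublattices of the square lattice are updated
in turn, and a spin flips when its four neighbors sum to zero. Goles,
Montalva-Medel, Montealegre and Ríos-Wilson proved that prediction is
$\PP$-hard when the rule runs on an arbitrary graph, and left the square
lattice open. We settle this case. On the two-dimensional torus,
prediction is $\PS$-complete when the time is written in binary and
$\PP$-complete when it is written in unary. Deciding whether a given
spin ever flips is $\PS$-complete.

In our construction no signal crosses another, splits or disappears.
Each signal bounces on its own track, and all data are stored in arrival
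times. A collision between signals on adjacent tracks exchanges their
arrival times and adds a programmable delay. These collisions suffice to
simulate every one-dimensional reversible block automaton.

It follows that on the infinite lattice it is undecidable whether a spin
ever flips, for finite perturbations of a fixed periodic configuration.
We also obtain tori with orbits whose length is exponential in the
number of cells.
\end{abstract}

\section{Introduction}

Can an isolated magnet run a computer program? The Q2R automaton is one
of the simplest models in which to ask this. Each cell of the square
lattice carries a spin $\pm1$, and a spin flips whenever doing so leaves
the Ising energy unchanged. The black and white cells of a checkerboard
take turns, so neighbors never flip together. The rule was introduced by
Vichniac~\cite{vichniac}. It is deterministic and reversible, it
conserves energy~\cite{pomeau}, and it has long been used to simulate
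the Ising model without random numbers~\cite{herrmann}.

The computational content of such a rule is measured by its
\emph{prediction problem}, which asks for one spin at a later time.
A reversible rule has no transients, and simulations suggest that the
cycles of Q2R can be extremely long~\cite{hcs}. The obvious upper bound
is therefore polynomial space. In dimension one the rule is linear over
the field with two elements, and repeated squaring predicts it in
polynomial time. The question is whether any shortcut survives in
dimension two.

Goles, Montalva-Medel, Montealegre and Ríos-Wilson~\cite{gmmr} studied
this question for Q2R on bipartite graphs with even degrees. They proved
that prediction is $\PP$-hard when the graph is part of the input. They
left open the original setting, the two-dimensional grid.

The grid is harder to work with because the wiring can no longer be
chosen. The boundary of a wire consists of spins that obey the same rule
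as the wire, and a passing signal may set them in motion. There is no
dissipation to remove the resulting disturbance. Moreover, a computation
of exponential length must use every gadget exponentially often, so each
gadget has to be restored exactly.

We show that prediction on the grid is $\PS$-complete. The proof uses
only two local patterns, of six and three cells, inserted into a striped
background. They create disjoint tracks along which signals bounce back
and forth. Information is carried by \emph{when} a signal passes a given
cell, and it moves between tracks through collisions. The lattice
geometry thus reduces to one small figure, and the rest of the proof is
arithmetic on arrival times.

\subsection{Prediction problems}

A cell $(x,y)$ is \emph{even} or \emph{odd} according to the parity of
$x+y$. For a configuration $\omega\in\{-1,+1\}^{\Z^2}$ and
$\varepsilon\in\{0,1\}$, put
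\[
F_\varepsilon(\omega)_v=
\begin{cases}
-\omega_v&\text{if $v$ has parity $\varepsilon$ and }
           \sum_{u\sim v}\omega_u=0,\\
\omega_v&\text{otherwise,}
\end{cases}
\]
where $u\sim v$ ranges over the four nearest neighbors. The \emph{Q2R
map} is $F=F_1\circ F_0$. It is also defined on every torus with even
sides. The first problem below is that of~\cite{gmmr}, restricted to the
grid.

\problem{Q2R Prediction}
{An explicit configuration $\omega$ on an $n\times n$ torus with $n$
even, a cell $v$, and a time $T\ge0$.}
{Is $F^T(\omega)_v\ne\omega_v$?}

\problem{Q2R Stability}
{An explicit configuration $\omega$ on an $n\times n$ torus with $n$
even, and a cell $v$.}
{Is $F^t(\omega)_v\ne\omega_v$ for some $t\ge0$?}

Direct simulation with a counter puts both problems in $\PS$, since
there are $2^{n^2}$ configurations. It puts the first in $\PP$ when $T$
is written in unary.

\subsection{Our results}

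Completeness for $\PP$ and $\PS$ refers to logspace many-one reductions.

\begin{theorem}\label{thm:main}
\textsc{Q2R Prediction} is $\PS$-complete when $T$ is written in binary,
and $\PP$-complete when $T$ is written in unary.
\textsc{Q2R Stability} is $\PS$-complete.
\end{theorem}

The proof also gives these statements for tori of a fixed width. It
rests on Theorem~\ref{thm:sim}, by which Q2R simulates any
one-dimensional reversible block automaton with constant overhead in
space and time. On the infinite lattice this gives Turing universality.

\begin{theorem}\label{thm:undec}
There are a doubly periodic configuration $\omega^0$ on $\Z^2$ and a
cell $v$ for which the following problem is $\Sigma^0_1$-complete, and
hence undecidable: given a configuration $\omega$ that differs from
$\omega^0$ in finitely many cells, does the spin at $v$ ever flip?
\end{theorem}

The longest cycles obtained in~\cite{gmmr} have length
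$e^{\Omega(\sqrt{N\log N})}$, on specially built graphs with $N$
vertices. We obtain cycles of length $2^{\Omega(N)}$ on the lattice
itself, which is optimal up to the constant in the exponent.

\begin{corollary}\label{cor:period}
There is an even integer $\Lambda$ such that, for all coprime
$a,b\ge1$, Q2R on the $\Lambda a\times180b$ torus has a cycle of length
at least $2^{N/(60\Lambda)}$, where $N$ is the number of cells.
\end{corollary}

Finally, the classification carries over to two standard variants,
defined in Section~\ref{sec:variants}.

\begin{corollary}\label{cor:variants}
Theorem~\ref{thm:main} holds for the second-order form of Q2R, and for
Q2R in every fixed dimension $d\ge2$.
\end{corollary}

\subsection{Related work}

\paragraph{Dynamical properties.}
Herrmann, Carmesin and Stauffer~\cite{hcs} studied the periods of Q2R
numerically. Montalva-Medel, Rica and Urbina~\cite{mru} classified its
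cycles according to their symmetry. Kari and Taati~\cite{kt} discuss the
rule within a general statistical mechanics of surjective automata.
Margolus~\cite{margolus} describes the waves that travel along its
domain walls. Our signals are short waves of this kind, on walls
arranged so that they can turn and collide.

\paragraph{Computational complexity.}
The closest earlier result is the $\PP$-hardness theorem
of~\cite{gmmr} for general graphs. Moore~\cite{moore} proved
$\PP$-completeness for majority and zero-temperature Ising dynamics in
dimension at least three, and Moore and Nordahl~\cite{mn} proved it for
lattice gases. Among reversible systems, polynomial-space completeness
is known for the billiard-ball model~\cite{dhhl} and for its cellular
automaton~\cite{eppstein}. Unlike Q2R, these two were designed to
compute.

\paragraph{Temporal encodings.}
Montealegre and Ríos-Wilson~\cite{mr} represent a Boolean value by the
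arrival time of a signal that is sent in both cases. This lets them
cross wires and prove $\PP$-completeness of the two-dimensional majority
rule. We use this encoding, with integer delays in place of two-valued
ones. Their gadgets belong to an irreversible rule and are used once;
ours are different and are reused indefinitely. Earlier, Steiglitz,
Kamal and Watson~\cite{skw} stored data in the phases of solitons in
one-dimensional automata. To pass from Turing machines to reversible
dynamics we adapt Bennett's history method~\cite{bennett} and the tree
traversal of Lange, McKenzie and Tapp~\cite{lmt}.

\section{The gadgets}\label{sec:gadgets}

In this section time is counted in \emph{ticks}. Tick $\tau$ applies
$F_{\tau\bmod2}$, and \emph{time} $\tau$ is the moment just before it.
We first build a fixed point of the rule that contains tracks. We then
describe particles on these tracks, and finally assemble gates that act
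on their arrival times.

\subsection{Tracks}

\emph{Stripe} $k$ consists of the rows $5k+1,\dots,5k+4$. In the
\emph{plain pattern}, all cells of stripe $k$ have spin $(-1)^k$. In row
$5k$, odd cells have spin $(-1)^k$ and even cells have spin
$(-1)^{k-1}$.

Let $p\equiv k\pmod2$. A \emph{junction} in stripe $k$ at column $p$
reverses the six spins at
\[
(p+1,5k+1),\ (p,5k+2),\ (p+2,5k+2),\quad
(p,5k+3),\ (p+2,5k+3),\ (p+1,5k+4).
\]
A \emph{cap} in stripe $k$ at column $p$ reverses only the last three.
A \emph{layout} is a set of junctions and caps in which any two that lie
in the same stripe or in adjacent stripes have columns at least $6$
apart. Its \emph{background} is the plain pattern with these reversals.

\emph{Track} $k$ is row $5k$, with the following changes.
\begin{itemize}
\item At a junction in stripe $k$, the cell $(p+1,5k)$ of track $k$ is
replaced by the detour
\[
(p,5k+1),\ (p,5k+2),\ (p+1,5k+2),\ (p+2,5k+2),\ (p+2,5k+1).
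\]
Track $k+1$ makes the mirror-image detour through rows $5k+4$ and
$5k+3$. Each of the two tracks becomes longer by $4$. For
$x\in\{p,p+1,p+2\}$, the cells $(x,5k+2)$ and $(x,5k+3)$ are called
\emph{partners}.
\item At a cap in stripe $k$, track $k$ is unchanged. Track $k+1$ makes
the same detour as at a junction, but its three cells in row $5k+3$ are
\emph{missing}. The cap therefore cuts track $k+1$.
\end{itemize}
Two track cells are lattice neighbors only if they are consecutive on a
track or are partners. An off-track cell adjacent to track $k$ lies in
rows $5k-2,\dots,5k+2$, so no off-track cell is adjacent to two tracks.

In a background, call a cell \emph{neutral} if its four neighbors have
the same spin. Say that it \emph{points at} a neighbor if the spin of
that neighbor differs from the spins of the other three.

\begin{figure}[t]
\centering\small
\setlength{\arraycolsep}{4pt}
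\[
\begin{array}{r|ccccccc}
6&-&-&-&-&-&-&-\\
5&\tk-&\tk+&\tk-&+&\tk-&\tk+&\tk-\\
4&+&+&\tk+&-&\tk+&+&+\\
3&+&+&\tk-&\tk+&\tk-&+&+\\
2&+&+&\tk-&\tk+&\tk-&+&+\\
1&+&+&\tk+&-&\tk+&+&+\\
0&\tk-&\tk+&\tk-&+&\tk-&\tk+&\tk-\\
-1&-&-&-&-&-&-&-\\ \hline
&-2&-1&0&1&2&3&4
\end{array}
\qquad\qquad
\begin{array}{r|ccccccc}
6&\cdot&\dn&\cdot&\dn&\cdot&\dn&\cdot\\
5&\tk\up&\tk\dn&\tk\up&\cdot&\tk\up&\tk\dn&\tk\up\\
4&\up&\cdot&\tk\lf&\cdot&\tk\rg&\cdot&\up\\
3&\cdot&\rg&\tk\dn&\tk\dn&\tk\dn&\lf&\cdot\\
2&\cdot&\rg&\tk\up&\tk\up&\tk\up&\lf&\cdot\\
1&\dn&\cdot&\tk\lf&\cdot&\tk\rg&\cdot&\dn\\
0&\tk\dn&\tk\up&\tk\dn&\cdot&\tk\dn&\tk\up&\tk\dn\\
-1&\cdot&\up&\cdot&\up&\cdot&\up&\cdot\\ \hline
&-2&-1&0&1&2&3&4
\end{array}
\]
\[
\begin{array}{r|ccccccc}
6&-&-&-&-&-&-&-\\
5&\tk-&\tk+&\tk-&+&\tk-&\tk+&\tk-\\
4&+&+&\tk+&-&\tk+&+&+\\
3&+&+&-&+&-&+&+\\
2&+&+&+&+&+&+&+\\
1&+&+&+&+&+&+&+\\
0&\tk-&\tk+&\tk-&\tk+&\tk-&\tk+&\tk-\\
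-1&-&-&-&-&-&-&-\\ \hline
&-2&-1&0&1&2&3&4
\end{array}
\qquad\qquad
\begin{array}{r|ccccccc}
6&\cdot&\dn&\cdot&\dn&\cdot&\dn&\cdot\\
5&\tk\up&\tk\dn&\tk\up&\cdot&\tk\up&\tk\dn&\tk\up\\
4&\up&\cdot&\tk\lf&\cdot&\tk\rg&\cdot&\up\\
3&\cdot&\rg&\cdot&\dn&\cdot&\lf&\cdot\\
2&\cdot&\cdot&\up&\cdot&\up&\cdot&\cdot\\
1&\dn&\cdot&\dn&\cdot&\dn&\cdot&\dn\\
0&\tk\dn&\tk\up&\tk\dn&\tk\up&\tk\dn&\tk\up&\tk\dn\\
-1&\cdot&\up&\cdot&\up&\cdot&\up&\cdot\\ \hline
&-2&-1&0&1&2&3&4
\end{array}
\]
\caption{A junction (top) and a cap (bottom) with $k=p=0$. Left: the
spins. Right: a dot is a neutral cell, and an arrow shows the neighbor
at which a cell points. Tracks $0$ and $1$ are shaded.}
\label{fig:gadgets}
\end{figure}

\begin{lemma}\label{lem:background}
The background of every layout has the following properties.
\begin{enumerate}
\item Every cell is neutral or points at a neighbor.
\item A track cell points at its partner if it has one, and otherwise at
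an off-track cell.
\item An off-track cell adjacent to a track cell $u$ is neutral or
points at $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the plain pattern, a cell of row $5k$ has equal horizontal neighbors
and opposite vertical neighbors, so it points up or down. A cell of row
$5k\pm1$ is neutral or points at row $5k$. All other cells are neutral.
Thus the three properties hold there.

A junction or cap affects the neighborhoods and the tracks only in
columns $p-1,\dots,p+3$ of rows $5k,\dots,5k+5$. By the spacing
condition, no two such rectangles meet or touch. The properties concern
single cells and pairs of adjacent cells, so it suffices to check one
junction and one cap. Translation by $(1,5)$ followed by reversal of all
spins preserves the plain pattern, and so does translation by $(2,0)$.
We may therefore take $k=p=0$, which is shown in
Figure~\ref{fig:gadgets}.
\end{proof}

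\subsection{Particles and collisions}

We now reverse some track cells. A cell is \emph{marked} if its spin
differs from the background.

\begin{lemma}\label{lem:rule}
Suppose that only track cells are marked, and that every off-track cell
has at most one marked neighbor. Then no off-track cell changes in the
next tick. A track cell of the updated parity changes if and only if
\[
\#\{\text{marked neighbors on its own track}\}=
\begin{cases}
2&\text{if it has a marked partner},\\
1&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
An off-track cell with no marked neighbor sees no tie, by
Lemma~\ref{lem:background}(1). If it has one, then by (3) it was neutral
and now sees three against one, or it pointed at that neighbor and now
sees four equal spins.

For a track cell, let $\alpha$ count the marked neighbors on its own
track, and let $\beta\in\{0,1\}$ indicate a marked partner. By (2),
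exactly $3-\alpha+\beta$ of its neighbors have the spin that is in the
majority in the background. A tie means $\alpha=1+\beta$.
\end{proof}

Number the cells of a track consecutively from west to east, including
missing cells. At time $\tau$, a \emph{particle at $n$ with direction
$e=\pm1$} consists of the marked cells $n-e$ and $n$, where cell $n$ has
the parity of $\tau+1$. Particles on the same track will always be far
apart. A particle will mark at most two cells at a time, and these are
consecutive and so have no common neighbor. Hence
Lemma~\ref{lem:rule} applies throughout.

\begin{lemma}\label{lem:motion}
Consider a particle at $n$ with direction $e$ at time $\tau$.
\begin{enumerate}
\item If $n+e$ is not missing and neither $n-e$ nor $n+e$ has a marked
partner, then at time $\tau+1$ the particle is at $n+e$ with direction
$e$.
\item Suppose that at times $\tau$ and $\tau+2$ the cell $n-e$ has no
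marked partner, while $n+e$ is missing or has a marked partner. Then at
time $\tau+3$ the particle is at $n-e$ with direction $-e$. The cell $n$
stays marked meanwhile, and $n+e$ stays unmarked.
\end{enumerate}
\end{lemma}

\begin{proof}
Tick $\tau$ updates $n-e$ and $n+e$, whose only marked neighbor on the
track is $n$. In case (1) both change. In case (2) only $n-e$ changes,
leaving $n$ alone. Tick $\tau+1$ then changes nothing, and tick $\tau+2$
marks $n-e$ again.
\end{proof}

In case (2) the particle leaves exactly as if it had reached $n+e$ at
time $\tau+1$ and reversed at once. We say that it \emph{turns at} $n+e$
at time $\tau+1$. In particular, a particle turns at the first missing
cell of a cap.

The \emph{stops} of a junction are the cell $(p+1,5k+2)$ of track $k$
and the cell $(p,5k+3)$ of track $k+1$.

\begin{lemma}\label{lem:collision}
Suppose that an eastbound particle on track $k$ and a westbound particle
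on track $k+1$ would, in free motion, reach the stops of a junction at
the same time. Then both turn at their stops and leave the junction
freely.
\end{lemma}

\begin{proof}
Take $k=p=0$, and let the common time be $\tau+1$. Until time $\tau$,
the only updated cells with partners that the particles use are $(0,2)$,
$(2,3)$ and $(1,3)$. Their partners $(0,3)$, $(2,2)$ and $(1,2)$ are
unmarked, so the motion is free. At time $\tau$ the marked cells are
\[
(0,1),\ (0,2)\qquad\text{and}\qquad(2,3),\ (1,3).
\]
Now each stop has a marked partner: $(1,2)$ has $(1,3)$, and $(0,3)$ has
$(0,2)$. These two marks survive ticks $\tau$ and $\tau+1$, so
Lemma~\ref{lem:motion}(2) applies to both particles. The cells $(0,3)$,
$(2,2)$ and $(1,2)$ remain unmarked, so both particles leave by
Lemma~\ref{lem:motion}(1).
\end{proof}

\subsection{Temporal encoding and gates}

The next model records only the arrival times of the particles.

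\begin{definition}\label{def:chain}
A \emph{chain} has an integer \emph{value} $z_k$ and a \emph{gate} for
each $k\in\Z$. In step $t=0,1,\dots$, every gate $k\equiv t\pmod2$ acts
on $(z_k,z_{k+1})$. Write $c=z_{k+1}-z_k$. There are two kinds of gates.
\begin{itemize}
\item An \emph{exchanger} has a \emph{table} $f$. This is an
integer-valued function on a finite nonempty set of integers, with
\begin{equation}\label{eq:lip}
|f(c)-f(c')|\le|c-c'|/10 .
\end{equation}
It outputs $(z_{k+1}+f(c),\,z_k+f(c))$ if $f(c)$ is defined.
\item A \emph{valve} has an integer parameter $E\ge1$. It outputs
$(z_{k+1}-E,\,z_k-E)$ if $|c|<E$, and $(z_k,z_{k+1})$ if $|c|\ge3E$.
\end{itemize}
In all other cases the output is undefined. An \emph{orbit} is a
sequence $z(0),z(1),\dots$ of successive states in which every output is
defined.
\end{definition}

Fix a chain whose gates have period $36$. Let $Z$ be an integer that
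bounds $|c|$ and $|f(c)|$ in all tables, as well as all valve
parameters, and put $W=20Z$. Each track $k$ will have a
\emph{checkpoint} $(x_k,5k)$, which is an odd cell. The value $z_k(t)$
is encoded by a particle that passes this checkpoint at time
\begin{equation}\label{eq:code}
40\,\bigl(Wt+z_k(t)\bigr),
\end{equation}
heading east if $k\equiv t\pmod 2$ and west otherwise. Accordingly, let
$\mathcal P(z,t)$ be the following family of particles. On track $k$ it
has an eastbound particle at $(x_k-40z_k(t),5k)$ if $k\equiv t$, and a
westbound particle at $(x_k+40z_k(t),5k)$ otherwise.

\begin{proposition}\label{prop:realize}
There are an even $\Lambda>0$, checkpoints with
$x_{k+36}=x_k+\Lambda$, and a layout invariant under translation by
$(\Lambda,0)$ and $(0,180)$, with the following property. Let $z$ be an
orbit with $|z_k(t)|\le Z$ for all $k,t$. If the background carries
$\mathcal P(z,0)$ at time $0$, then it carries $\mathcal P(z,t)$ at time
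$40Wt$.

The same holds simultaneously for any family $(z^u)_{u\in\Z}$ of such
orbits, when the particles of $z^u$ are translated by $(u\Lambda,0)$.
\end{proposition}

\begin{proof}
\emph{Exchangers.} Put $x_0=1$. We build gate $k$ between columns $x_k$
and $x_{k+1}$. Let $c_1<\dots<c_m$ be the domain of its table, and set
\[
a(c)=20\,(W+f(c)+c),\qquad b(c)=20\,(W+f(c)-c).
\]
Both are at least $360Z$. By~\eqref{eq:lip}, $a$ is strictly increasing
and $b$ is strictly decreasing. We place one junction in stripe $k$ for
each $c_i$, in such a way that
\begin{equation}\label{eq:dist}
\parbox{0.85\linewidth}{its stop on track $k$ is at distance $a(c_i)$
from checkpoint $k$, and its stop on track $k+1$ is at distance $b(c_i)$
from checkpoint $k+1$,}
\end{equation}
where distances are measured along the tracks. With
$\Delta c=c_{i+1}-c_i$ and $\Delta f=f(c_{i+1})-f(c_i)$, the columns are
\[
p_1=x_k+a(c_1)-3,\qquad
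p_{i+1}=p_i+20(\Delta c-|\Delta f|)-4,\qquad
x_{k+1}=p_m+b(c_m)-2 .
\]
Between $p_i$ and $p_{i+1}$ we add $10|\Delta f|$ \emph{padding
junctions}, at columns $p_i+7,p_i+13,\dots$. They go in stripe $k-1$ if
$\Delta f>0$, and in stripe $k+1$ if $\Delta f<0$.

By induction $x_k\equiv k+1$ and $p_i\equiv k\pmod2$, so all parities
are as required. By~\eqref{eq:lip} we have
$80|\Delta f|+11\le20\Delta c$, which is equivalent to
$p_i+1+60|\Delta f|\le p_{i+1}-6$. This gives the spacing condition.

The formulas for $p_1$ and $x_{k+1}$ give~\eqref{eq:dist} for the first
stop on track $k$ and the last stop on track $k+1$. Without padding,
consecutive stops would be at distance
$p_{i+1}-p_i+4=20(\Delta c-|\Delta f|)$ on both tracks. The padding adds
$40|\Delta f|$ to one of the tracks. The distances become
$20(\Delta c+\Delta f)$ on track $k$ and $20(\Delta c-\Delta f)$ on
track $k+1$. This proves~\eqref{eq:dist}.

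Suppose that the particles on tracks $k$ and $k+1$ enter according
to~\eqref{eq:code}, with $c=z_{k+1}-z_k=c_i$. Since $a(c)-b(c)=40c$,
they are due at the stops of junction $i$ at the same time. Before that,
one passes only junctions west of $p_i$ and the other only junctions
east of $p_i$, so they do not interfere. They turn by
Lemma~\ref{lem:collision}, and return to their checkpoints at times
\begin{align*}
40(Wt+z_k)+2a(c)&=40\bigl(W(t+1)+z_{k+1}+f(c)\bigr),\\
40(Wt+z_{k+1})+2b(c)&=40\bigl(W(t+1)+z_k+f(c)\bigr).
\end{align*}
This is~\eqref{eq:code} for the output of the exchanger.

\emph{Valves.} Build the exchanger with table $f(c)=-E$ on $|c|<E$. Add
a cap in stripe $k-1$ at column $p_m+17$, and a cap in stripe $k$ at
column $p_1-18$. They cut tracks $k$ and $k+1$ respectively. We have
$a(c_m)=b(c_1)=20W-20$, and on each track the first missing cell lies
$20$ cells beyond that stop. So it is at distance $20W$ from the
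checkpoint.

If $|c|<E$, the previous computation applies. Let $|c|\ge3E$. In free
motion each particle turns at its cap, and the two turning times differ
by $40|c|\ge120E$. Since $a(c_1)=b(c_m)=20W-40E+20$, a particle is on or
within two cells of a cell with a partner only at times within $40E$ of
its turning time. The two particles therefore never interfere. Each
returns after $40W$ ticks, with its value unchanged.

\emph{Assembly.} The construction is invariant under translation by
$(\Lambda,180)$, where $\Lambda=x_{36}-x_0$ is even. Add all its
translates by multiples of $(\Lambda,0)$. Gate $k$ uses only stripes
$k-1,k,k+1$, and stays more than $300Z$ columns away from $x_k$ and
$x_{k+1}$. Gates that are distinct modulo $36$ occupy disjoint ranges of
columns modulo $\Lambda$. Hence we obtain a layout.

At time $40Wt$ each particle is within $40Z$ cells of its checkpoint, on
a straight part of its track. Particle $k$ visits only gates $k-1$ and
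$k$. In particular, no particle ever uses the second track of a padding
junction, and particles of different orbits $z^u$ never meet. The
proposition follows by induction on $t$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Block programs}

Let $\Sigma$ be a finite alphabet. A \emph{layer} is given by a parity
$\varepsilon$ and a permutation $g$ of $\Sigma^2$. It acts on
$s\in\Sigma^\Z$ by replacing $(s_j,s_{j+1})$ with $g(s_j,s_{j+1})$ for
all $j\equiv\varepsilon\pmod2$. A \emph{block program} $\Phi$ is a
finite composition of layers. It also acts on rings of even length. On
an array $s=(s_{u,j})_{u,j\in\Z}$ we let it act separately on each
sequence $s_{u,\cdot}$.

\begin{theorem}\label{thm:sim}
Let $\Phi$ be a block program over $\Sigma$, and let $\top\in\Sigma$.
There are an even $\Lambda>0$, an integer $T_0\ge1$, and an injective
map $\Enc$ from arrays over $\Sigma$ to configurations on $\Z^2$, such
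that the following hold.
\begin{enumerate}
\item $F^{T_0}(\Enc(s))=\Enc(\Phi(s))$.
\item Each letter $s_{u,j}$ influences only a finite set of spins of
$\Enc(s)$, and these sets are disjoint. Shifting $s$ by one in $u$
translates $\Enc(s)$ by $(\Lambda,0)$. Shifting it by six in $j$
translates $\Enc(s)$ by $(\Lambda,180)$.
\item For each $\sigma\in\Sigma$ there is a cell $v_\sigma$ whose spin
in $\Enc(s)$ has one value if $s_{0,0}=\sigma$, and the opposite value
otherwise.
\item There is a cell $v_*$ whose spin changes at some time in the
evolution of $\Enc(s)$ if and only if $\Phi^n(s)_{0,0}=\top$ for some
$n\ge0$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:realize}, the task is to design a chain. The
main restriction is~\eqref{eq:lip}: a gate can change a value only by a
small fraction of the differences that it must distinguish. We therefore
let the same two values meet many times and accumulate small changes. A
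clock makes these meetings distinguishable, so that each can be
programmed separately.

\subsection{The simulation scheme}

Identify $\Sigma$ with $\{0,\dots,q-1\}$ so that $\top=0$, and put
$Y=20q^2$.

\paragraph{Arithmetic.}
We first describe the computation that the chain will carry out. Each
position $j$ has a positive and a negative \emph{token}, with integer
\emph{contents} $\rho_j^+$ and $\rho_j^-$. Between positions $j$ and
$j+1$ there is a \emph{head} $j$, with content $\eta_j$. The sequence
$s$ is \emph{represented} by $\rho_j^\pm=\pm20s_j$ and $\eta_j=0$.

Time is divided into \emph{rounds}. In round $n$, head $j$ has access to
the token of position $j$ with sign $(-1)^n$, and to the token of
position $j+1$ with sign $(-1)^{n+1}$. A \emph{move} is given by one of
these two tokens and a function $\varphi\colon20\Z\to\{-1,0,1\}$. It
adds $\varphi(\rho-\eta)$ both to the content $\rho$ of the token and to
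the content $\eta$ of the head. A \emph{schedule} of length $M$
specifies, for each round $0,\dots,M-1$ and each parity of $j$, a move
or a rest.

\begin{lemma}\label{lem:schedule}
There is a schedule of even length $M\ge400$, with all heads resting in
round $0$, that transforms the representation of every $s$ into that of
$\Phi(s)$. All contents stay in $[-Y,Y]$, and $\rho-\eta\in20\Z$
whenever a move is made.
\end{lemma}

\begin{proof}
A move preserves $\rho-\eta$, and each of the four tokens next to a head
is accessible to it in every second round. By repeating moves on one
token, a head can therefore add $20\,\psi((\rho-\eta)/20)$ to both
contents, for any bounded integer function $\psi$. Its $l$-th move adds
the sign of $\psi$ if $l\le20|\psi|$, and adds $0$ otherwise. The
contents change monotonically during this operation.

The transpositions of two pairs that agree in one coordinate generate
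all permutations of $\Sigma^2$. By symmetry it thus suffices to realize
a layer of the form $(\sigma,\theta)\mapsto(\sigma',\theta)$, where
$\sigma\mapsto\sigma'$ is a bijection for each $\theta$. The heads of
the parity of the layer do the following while the others rest. We count
in units of $20$.
\begin{enumerate}
\item At the positive token of $\theta$ the difference $\rho-\eta$ is
$\theta$. Add $q\theta$.
\item At the positive token of $\sigma$ the difference is
$\sigma-q\theta$. It determines $(\sigma,\theta)$. Add $\sigma'-\sigma$.
\item At the negative token of $\sigma$ the difference is
$-\sigma'-q\theta$. It determines $(\sigma',\theta)$, and hence
$\sigma$. Add $\sigma-\sigma'$.
\item At the positive token of $\theta$ the difference is again
$\theta$. Add $-q\theta$.
\end{enumerate}
The tokens now hold $\pm\sigma'$ and $\pm\theta$, and the head holds
$0$. No content has exceeded $q^2$ units in absolute value. Rests can be
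added to meet the conditions on round $0$ and on $M$.
\end{proof}

We repeat this schedule with period $M$.

\paragraph{The clock.}
The clock is a discrete rotation, as in Minsky's circle
algorithm~\cite[Item~149]{hakmem}.

\begin{lemma}\label{lem:clock}
There are $M$-periodic integer sequences $h_n$ and $d_n$ such that
$h_0=\max_n h_n$ and, whenever $n\not\equiv n'\pmod M$,
\begin{gather*}
|h_n-h_{n'}|\ge4Y+20,\qquad|d_n-d_{n'}|\ge4Y+20,\\
|(h_{n+1}-h_n)-(h_{n'+1}-h_{n'})|\le|d_n-d_{n'}|/20,\\
|(d_{n+1}-d_n)-(d_{n'+1}-d_{n'})|\le|h_{n+1}-h_{n'+1}|/20 .
\end{gather*}
\end{lemma}

\begin{proof}
Put $\vartheta=2\pi/M$ and $\lambda=2\sin(\vartheta/2)\le1/50$. The real
sequences
\[
\tilde h_n=A\cos\bigl((n+\tfrac14)\vartheta\bigr),\qquad
\tilde d_n=A\sin\bigl((n+\tfrac34)\vartheta\bigr)
\]
satisfy $\tilde h_{n+1}-\tilde h_n=-\lambda\tilde d_n$ and
$\tilde d_{n+1}-\tilde d_n=\lambda\tilde h_{n+1}$. Since $M$ is even,
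each takes $M$ distinct values, and $\tilde h_0$ is the largest value of
the first. Round them to the nearest integers. The two recurrences then
hold up to an error of at most $2$, so the left sides of the last two
inequalities are at most $|d_n-d_{n'}|/50+4$ and
$|h_{n+1}-h_{n'+1}|/50+4$. All claims follow for large $A$.
\end{proof}

\paragraph{Blocks and slots.}
\emph{Block} $j$ consists of tracks $6j,\dots,6j+5$. Gates
$6j,\dots,6j+4$ are exchangers, and gate $6j+5$ is a valve with
parameter $E=2Y+1$. Round $n$ consists of steps $12n,\dots,12n+11$.

An exchanger swaps its two values and adds the same amount to both. To
follow the values through these swaps, we give each block six
\emph{slots} $(j,i)$, with $i\in\{0,\dots,5\}$. Before step $t$, put
$\ell=(t+2i)\bmod12$. If $\ell\le5$, slot $(j,i)$ is \emph{rising} and
holds the value of track $6j+\ell$. Otherwise it is \emph{falling} and
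holds the value of track $6j+11-\ell$. The following facts are immediate.
\begin{itemize}
\item For each ordered pair $i\ne i'$, rising slot $i$ \emph{meets}
falling slot $i'$ once per round. This happens at exchanger $6j+k$,
where $k=(i-i'-1)\bmod6$, in step $t\equiv k-2i\pmod{12}$. Each slot
keeps its value, and $f(c)$ is added to both.
\item In step $t\equiv5-2i\pmod{12}$, valve $6j+5$ acts on slots $(j,i)$
and $(j+1,(i+3)\bmod6)$.
\end{itemize}

Slot $5$ will carry the head, slots $2$ and $4$ the clock, and slots $0$
and $3$ the tokens. Let $R$ be the maximum of $E$ and all $|h_n|,|d_n|$.
Give each slot a large constant, its \emph{color}:
\[
\kappa(j,i)=50R\cdot2^{\,3i+(j\bmod3)}\quad(i\ne3),\qquad
\kappa(j,3)=\kappa(j+1,0).
\]
The six colors in a block are $50R$ times distinct powers of two.
Distinct ordered pairs of slots therefore have color differences at
least $50R$ apart. The two slots at a valve have equal colors if they
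are $(j,3)$ and $(j+1,0)$. In the other five cases their colors differ
by at least $50R$.

We shall maintain the following values at the start of round $n$:
\begin{equation}\label{eq:invariant}
\begin{array}{c|cccccc}
\text{slot }i&0&1&2&3&4&5\\ \hline
\text{value}-\kappa(j,i)&\rho-E&0&d_n&\rho'-E&h_n+d_n&h_n+\eta
\end{array}
\end{equation}
Here $\eta$ is the content of head $j$, and $\rho,\rho'$ are the
contents of the tokens of positions $j$ and $j+1$ that are accessible to
it in round $n$.

\paragraph{The tables.}
At a meeting $(i,i')$, call $c-(\kappa(j,i')-\kappa(j,i))$ the
\emph{reduced difference}. We prescribe the amount to be added as a
function of it:
\[
\begin{array}{c|c|c|l}
\text{meeting}&\text{step}&\text{reduced difference}&\text{amount}\\ \hline
(0,3)&2&\text{any}&E\\
(5,3)&3&\rho'-\eta-h_n&\varphi(\rho'-\eta)\text{ or }0\\
(5,0)&6&\rho-\eta-h_n&\varphi(\rho-\eta)\text{ or }0\\
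(4,5)&8&\eta-d_n&h_{n+1}-h_n\\
(2,4)&11&h_{n+1}&d_{n+1}-d_n\\
\text{all others}&&\text{any}&0
\end{array}
\]
``Any'' means every integer in $[-4R,4R]$. The index $n$ ranges over the
residues modulo $M$, and $\eta,\rho,\rho'$ range over $[-Y,Y]$. The
function $\varphi$ is used if the schedule gives head $j$ a move with
that function on that token in round $n$, and in this case only
differences in $20\Z$ are included. Otherwise the amount is $0$. The
table of an exchanger is the union of the prescriptions for its six
meetings.

\begin{lemma}\label{lem:tables}
These tables are well defined and satisfy~\eqref{eq:lip}, and the gates
have period $36$. Started from~\eqref{eq:invariant} with $n=0$ and the
representation of any $s$, the chain has an orbit, which
satisfies~\eqref{eq:invariant} in every round and executes the schedule.
\end{lemma}

\begin{proof}
Consider two entries for the same meeting. For $(5,3)$ and $(5,0)$ the
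amounts differ by at most $2$. Entries from different rounds are at
distance at least $20$ by Lemma~\ref{lem:clock}, and so are distinct
entries from one round with a move. For $(4,5)$, entries from rounds
$n\not\equiv n'$ are at distance at least
$|d_n-d_{n'}|-2Y\ge|d_n-d_{n'}|/2$, and Lemma~\ref{lem:clock}
gives~\eqref{eq:lip}. For $(2,4)$ it gives~\eqref{eq:lip} directly. In
the remaining cases the two amounts are equal.

All reduced differences lie in $[-4R,4R]$ and all amounts lie in
$[-2R,2R]$. Entries for different meetings are thus at distance at least
$42R$, while their amounts differ by at most $4R$. This
proves~\eqref{eq:lip}. The tables depend only on $j$ modulo $2$ and $3$,
so the period is $36$.

Now follow round $n$ from~\eqref{eq:invariant}. Step $2$ removes the
terms $-E$. Steps $3$ and $6$ execute the scheduled move, if there is
one. Step $8$ replaces $h_n$ by $h_{n+1}$ in slots $4$ and $5$. Step
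$11$ replaces $d_n$ by $d_{n+1}$ in slots $2$ and $4$. At each of these
meetings the reduced difference is the one listed.

Every value stays within $2R$ of its color. Hence the other meetings are
defined and add $0$. A valve that acts on slots of different colors sees
$|c|\ge46R\ge3E$ and does nothing. In step $11$ the valve acts on
$(j,3)$ and $(j+1,0)$, which hold the two tokens of position $j+1$. It
sees $|c|\le2Y<E$, so it exchanges the tokens and subtracts $E$ from
both. This gives~\eqref{eq:invariant} for round $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Choose $Z$ large enough to bound the tables, $E$, and all values in the
orbits of Lemma~\ref{lem:tables}. Apply Proposition~\ref{prop:realize}.
Let $\Enc(s)$ be the background carrying, for each $u$, the initial
particles of the orbit for $s_{u,\cdot}$, translated by $(u\Lambda,0)$.
Since $M$ rounds last $480MW$ ticks, (1) holds with $T_0=240MW$.

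The letter $s_{u,j}$ affects only two particles, on tracks $6j-1$ and
$6j$. This gives (2). The particle on track $0$ for $u=0$ is at column
\[
x_0-40\bigl(\kappa(0,0)-E+20s_{0,0}\bigr).
\]
Different letters give columns at least $800$ apart. This gives (3) and
injectivity.

For (4), consider exchanger $4$ for $u=0$. Its meetings are
$(i,i+1\bmod6)$. The meeting $(5,0)$ has by far the smallest color
difference, so it gives the smallest values of $c$. Put
$c_*=\kappa(0,0)-\kappa(0,5)-h_0$. In round $nM$ this meeting has
$c=c_*+20\,\Phi^n(s)_{0,0}$. In every other round it has
$c\ge c_*+(4Y+20)-2Y>c_*$. Thus $c\ge c_*$ always, and equality occurs
at some time if and only if $\Phi^n(s)_{0,0}=0$ for some $n$.

Let $v_*$ be the cell of track $5$ at distance $b(c_*)-1$ west of its
checkpoint. At a meeting with difference $c$, the particle on track $5$
advances exactly to distance $b(c)-1$. Since $b$ is strictly decreasing,
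it marks $v_*$ precisely when $c=c_*$. The cell is unmarked initially.
A mark lasts at least two ticks, so it is visible after a full
application of $F$.
\end{proof}

\subsection{Turing machines}\label{sec:tm}

It remains to find hard block programs. Theorem~\ref{thm:sim} transfers
them to tori as follows. Given a word $s$ on a ring of length $m$
divisible by $6$, put $s_{u,j}=s_{j\bmod m}$. By (2), $\Enc(s)$ has
periods $(\Lambda,0)$ and $(0,30m)$. It therefore defines a
configuration on the $\Lambda\times30m$ torus. If $6\Lambda$ divides
$m$, it also defines one on the square torus of side $30m$. For fixed
$\Phi$ this configuration is computable in logarithmic space, since each
spin depends on its coordinates modulo constants and on at most one
letter.

We use deterministic one-tape machines whose head moves left or right in
every step. A machine configuration is a word with exactly one
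\emph{head letter}, which records the state and the scanned symbol.
Each step applies one of finitely many \emph{rules} $\gamma\to\gamma'$,
where $\gamma,\gamma'$ are distinct words of length two with one head
letter each. A machine accepts by halting on position $0$ with a
designated head letter $\top$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for unary time, and of
Theorem~\ref{thm:undec}]
Let each letter carry an extra bit, initially $0$, in which steps are
recorded. For every rule $\gamma\to\gamma'$ and every parity, the
program $\Phi$ contains three consecutive layers. The first, the
\emph{rule layer}, has that parity and transposes
\[
\bigl((\gamma_1,0),(\gamma_2,\mu)\bigr)\longleftrightarrow
\bigl((\gamma'_1,1),(\gamma'_2,\mu)\bigr),\qquad\mu\in\{0,1\}.
\]
The next two swap the extra bits of adjacent positions, first at even
and then at odd parity. Together they move the bits at even positions
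two places right, and those at odd positions two places left.

Suppose that a rule layer sets a bit to $1$ at position $p$. Just before
the $k$-th subsequent rule layer, this bit is at $p\pm2k$, and the head
is in $[p-k+1,p+k]$. So the bit is neither under the head nor directly
to its left. A rule layer therefore never acts backwards and is never
blocked: it performs the next step of the machine if that step has its
rule and parity, and otherwise does nothing. Until the machine halts,
each application of $\Phi$ performs at least one step. If it accepts,
the letter at position $0$ is $(\top,0)$ after every later application.
Otherwise that letter never appears.

For Theorem~\ref{thm:undec}, fix a machine that accepts a
$\Sigma^0_1$-complete language, and apply Theorem~\ref{thm:sim} with
distinguished letter $(\top,0)$. Let $\omega^0$ encode the all-blank
array. Writing the initial machine configuration in the sequence $u=0$
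changes finitely many spins, and $v_*$ flips if and only if the machine
accepts. The problem is in $\Sigma^0_1$ by simulation.

For unary time, fix a machine that decides a $\PP$-complete language
within a polynomial number $S$ of steps. Let $L$ be the number of layers
of $\Phi$. On a ring of length greater than $4LS$ plus the input length,
the argument above is valid for $S$ applications of $\Phi$. The machine
accepts if and only if the spin at $v_{(\top,0)}$ at time $ST_0$ differs
from its initial value.
\end{proof}

For polynomial space there is no room to record the steps. Instead, let
$\Phi$ have one layer for every rule and parity, which transposes
$\gamma$ and $\gamma'$. Consider the graph whose vertices are the ring
words with one head letter and whose edges are the steps of the machine.

\begin{lemma}\label{lem:tree}
If the machine halts from a word $s$, then the connected component of
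$s$ is a tree with exactly one halting word, and $\Phi$ permutes its
vertices in a single cycle.
\end{lemma}

\begin{proof}
Every word has at most one successor. Hence all words in the component
lead to the same halting word, and the component is a tree. Each layer
exchanges the endpoints of the edges in a matching, and each edge
belongs to exactly one layer. On the component, $\Phi$ is thus the
product of the transpositions along all edges, each taken once.

Such a product is a single cycle~\cite{denes}. Indeed, multiplying by a
transposition whose points lie in different cycles merges those cycles.
By induction, the cycles of each partial product are the components of
the forest of edges used so far.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for \textsc{Q2R Stability}]
Fix a machine that decides a $\PS$-complete language in polynomial
space, and place its initial configuration $s$ on a sufficiently long
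ring. The letter $\top$ occurs only in halting words. By
Lemma~\ref{lem:tree}, it appears at position $0$ in some $\Phi^n(s)$ if
and only if the machine accepts. Apply Theorem~\ref{thm:sim}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for binary time]
We append to the computation a long tail during which the answer stays
in place. Let the machine of the previous proof work in positions
$0,\dots,\ell-1$. Modify it so that it writes a letter \textsf{yes} or
\textsf{no} at position $0$ and then walks right in a state $\mathsf G$.
To the right of the work area put $\#\,\mathtt0^r\,\$$, and fill the
rest of the ring with an inert letter. These letters and $\mathtt 1$ are
new, and the only steps that read them are the following, with new
states $\mathsf R$ and $\mathsf C$:
\[
\begin{array}{c|ccccc}
\text{state, symbol}&\mathsf G,\#&\mathsf R,\mathtt0&\mathsf R,\$&
\mathsf C,\mathtt1&\mathsf C,\mathtt0\\ \hline
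\text{write}&\#&\mathtt0&\$&\mathtt0&\mathtt1\\
\text{move}&\text{right}&\text{right}&\text{left}&\text{left}&\text{right}\\
\text{new state}&\mathsf R&\mathsf R&\mathsf C&\mathsf C&\mathsf R
\end{array}
\]
They count in binary until $\mathsf C$ reads $\#$, and then the machine
halts. Call this part of the run the \emph{tail}. It has more than $2^r$
words, all with the answer at position $0$.

Each word of the tail has only one predecessor. For state $\mathsf R$ it
is determined by the letter left of the head, and for state $\mathsf C$
by the letter right of the head. So the tail is a path, attached at one
end to the rest $K$ of the tree. The words of $K$ lead to the word in
which $\mathsf G$ reads $\#$, through steps that read and write only old
letters. They therefore agree with $s$ outside positions $0,\dots,\ell$.
Hence $|K|\le S:=2^{(\ell+1)\lceil\log_2|\Sigma|\rceil}$.

Let $L$ be the number of layers, and choose $r=O(\ell)$ with
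$2^r>L(S+1)$. By Lemma~\ref{lem:tree}, the words
$s,\Phi(s),\dots,\Phi^S(s)$ are distinct, so the evolution enters the
tail within $S$ applications of $\Phi$. It then moves only forwards
until it reaches the end. Indeed, the two edges at an inner vertex of
the tail belong to different layers, and after one of these layers has
been applied, the other comes before the first is repeated. Each layer
advances by at most one edge, so the end is not reached within $S$
applications.

Thus $\Phi^S(s)$ lies in the tail. The machine accepts if and only if
the spin at $v_{\mathsf{yes}}$ at time $ST_0$ differs from its initial
value. Since $S$ is a power of two and $T_0$ is a constant, this time
can be written in binary in logarithmic space.
\end{proof}

\section{Extensions}

\subsection{Exponential periods}

\begin{proof}[Proof of Corollary~\ref{cor:period}]
Use the block program of the last proof, and put $m=6ab$. Let $w$ be the
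ring word $\#\,\mathtt0^{m-2}\,\$$ with the head on $\#$ in state
$\mathsf G$. By Lemma~\ref{lem:tree}, its cycle under $\Phi$ has length
at least $2^{m-2}\ge2^{m/2}$.

We wind this ring around the torus. For $u,l\in\Z$ and $0\le i\le5$, set
\[
s_{u,6l+i}=w_{6\nu+i},\qquad\text{where }\nu\in\Z/ab\Z,\quad
\nu\equiv u+l\pmod a,\quad\nu\equiv l\pmod b .
\]
Each sequence $s_{u,\cdot}$ is a shift of $w$ by a multiple of $6$. By
Theorem~\ref{thm:sim}(2), $\Enc(s)$ has periods $(\Lambda a,0)$ and
$(0,180b)$. Since $\Enc$ is injective, its cycle under $F$ contains at
least $2^{m/2}$ configurations. Finally,
$N=180\Lambda ab=30\Lambda m$.
\end{proof}

\subsection{Second-order form and higher dimensions}\label{sec:variants}

Q2R is often written without a checkerboard, as a second-order rule that
starts from a pair $(\xi^{-1},\xi^0)$. One sets
$\xi^{t+1}_v=-\xi^{t-1}_v$ if $\sum_{u\sim v}\xi^t_u=0$, and
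$\xi^{t+1}_v=\xi^{t-1}_v$ otherwise. The two problems then ask whether
$\xi^t_v\ne\xi^0_v$, at a given time or at some time $t\ge0$. In
dimension $d$, the checkerboard rule flips a spin when its $2d$
neighbors sum to zero.

\begin{proof}[Proof of Corollary~\ref{cor:variants}]
The upper bounds are unchanged. The second-order rule splits into two
independent systems, according to whether $v$ has the parity of $t+1$ or
of $t$. Given $\omega$ and a target $v$, initialize the first system
with $\omega$: its even cells go into $\xi^{-1}$ and its odd cells into
$\xi^0$. Initialize the second with the constant $\omega_v$, which is a
fixed point. The first system follows the ticks of Q2R. So for $T\ge1$,
$F^T(\omega)_v$ equals $\xi^{2T}_v$ if $v$ is odd and $\xi^{2T-1}_v$ if
$v$ is even. This transfers all three reductions.

For $d\ge3$ and even $n\ge6$, write a cell as $(x,y,\zeta)$ with
$\zeta\in\{-n/2+1,\dots,n/2\}^{d-2}$. Put $\omega$ in the plane
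$\zeta=0$. Give every other cell the sign of the first nonzero
coordinate of $\zeta$. Such a cell agrees with its four neighbors in the
$x$ and $y$ directions. In each of the other $d-2$ directions it agrees
with at least one neighbor outside the plane $\zeta=0$. Thus at least
$d+2$ of its $2d$ neighbors agree with it, whatever happens in that
plane, and it never flips. For a cell in the plane, the additional
neighbors cancel in pairs. The plane therefore evolves under
two-dimensional Q2R.
\end{proof}

\section{Discussion}

The complexity of predicting Q2R is now determined in every dimension.
With binary time, the problem is in $\PP$ on the line and is
$\PS$-complete from dimension two on. Several related questions remain.

\paragraph{Synchronous updating.}
One can apply the same local rule to all cells at once, which gives an
irreversible automaton. Our backgrounds are still fixed points of it.
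Our particles, however, rely on the alternation of the two sublattices,
so the proof does not cover that rule on the grid.

\paragraph{Intrinsic universality.}
Theorem~\ref{thm:sim} simulates one-dimensional block automata, many of
them side by side. Can Q2R simulate every reversible two-dimensional
automaton with constant overhead? This would require tracks that
exchange values in two directions.

\paragraph{Typical configurations.}
Our constants are large and our configurations are highly ordered. The
results show that, unless $\PP=\PS$, no efficient method predicts every
orbit of Q2R. They do not say how hard it is to predict an orbit started
from random spins, or whether such orbits typically have exponential
period.

\end{document}
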